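\documentclass[paper=A4,fontsize=11pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The Functional Renormalisation Group Equation without Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wetterich's equation is proved for the $\phi^4$ theory on $\R^2$ and $\R^3$, with neither an ultraviolet nor a volume cutoff.
The result covers all couplings in the high temperature phase, both for the Callan-Symanzik regulator and for suitably normalised smooth momentum regulators.
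The effective average actions are Euclidean invariant and tend to the quantum effective action in the infrared.
In the ultraviolet they diverge, and subtracting an explicit two-loop mass term leaves exactly the classical action.
\end{abstract}

\section{Introduction}
Wetterich's equation \cite{Wet} describes a family $\Gamma_k$ of effective average actions that is meant to connect a classical action at $k=\infty$ with the corresponding quantum theory at $k=0$.
Ziebell \cite{Z21} proved the equation and both boundary conditions for scalar theories with ultraviolet and volume cutoffs.
These cutoffs break translation invariance, and he left open whether the equation survives their removal.
His later paper \cite{Z25} treats Radon measures on locally convex spaces and raises the question again, together with that of the boundary conditions.
It requires the quadratic form of the regulator to be almost surely finite, which fails for translation invariant theories in infinite volume.

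We answer both questions for the $\phi^4$ theory in $d=2,3$ dimensions.
The lattice theories converge to a Euclidean invariant limit, whose effective average action is a $C^2$ function on the Sobolev space $H^2(\R^d)$ and satisfies
\begin{equation}\label{eq:FRGE}
\partial_k\Gamma_k(\phi)=\frac12\Tr\Big\{\partial_kR_k\Big[\big(D^2_\phi\Gamma_k+R_k\big)^{-1}-\big(D^2_0\Gamma_k+R_k\big)^{-1}\Big]\Big\}
\end{equation}
with an absolutely convergent trace.
The infrared boundary condition of \cite{Z21} persists, while the ultraviolet one is replaced by
\[
\lim_{k\to\infty}\Big[\Gamma_k(\phi)-\frac{\mu_k-\mu}{2}\int\phi^2\Big]=\int\Big[\frac12|\nabla\phi|^2+\frac{1+\mu}{2}\phi^2+\frac\lambda4\phi^4\Big]
\]
for integrable $\phi$, with an explicit $\mu_k\to-\infty$.
The coupling $\lambda>0$ is arbitrary.
For $R_k=k^2$ the equation holds whenever $\mu+k^2$ exceeds the critical value $\mu_c$.
For smooth decaying regulators, such as the exponential one, it holds for large $k$ at every $\mu$.
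It holds for all $k>0$ if $\mu$ is large, and at every $\mu>\mu_c$ if the regulator carries a small enough prefactor.

Legendre transforms of constructive models were already studied by Glimm and Jaffe \cite{GJ74}.
Gasteratos and Selk \cite{GS} showed that two natural Onsager-Machlup functionals of the $\phi^4_3$ measure degenerate, and recovered the action in finite volume from a joint limit of small radii and large frequencies.
Our proof combines two existing methods.
From Bauerschmidt and Dagallier \cite{BD} we take the use of the Ding-Song-Sun inequality \cite{DSS} along a mass flow, as well as their estimate of the two-point function.
From \cite{DFG,GM} we take the idea of comparing the effective force with a truncated solution of Polchinski's equation along a stochastic process.
The correlation inequality supplies the control of large fields that this comparison needs for a quartic interaction.
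Uniqueness and Euclidean invariance of the measure have been obtained by stochastic quantisation for $d=2$ and $\mu>\mu_c$ \cite{BDW}, and for $d=3$ at weak coupling \cite{DHYZ}.
We know of no earlier proof that the lattice limit has these properties for $d=3$ and all $\mu>\mu_c$.

Section \ref{sec:pre} introduces the lattice theories and the results we quote.
In section \ref{sec:cov} we bound the covariance uniformly in the source, also when the regulator destroys ferromagnetism.
Section \ref{sec:eom} contains the main estimate, which says that the quantum equation of motion agrees with second order perturbation theory up to an error that vanishes at short distances.
In section \ref{sec:limit} we use it to remove the cutoffs and to invert the derivative of the generating function.
The flow equation and its boundary conditions follow in section \ref{sec:FRGE}, which ends with the cases that remain open.

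\section{Preliminaries and Conventions}\label{sec:pre}
Fix $d\in\{2,3\}$, $\lambda>0$ and $\mu\in\R$.
Let $\Lambda=(\epsilon\mathbb Z/L\mathbb Z)^d$ with $1/\epsilon,L/2\in\mathbb N$, and write $\Lambda\to\R^d$ if $\epsilon\to0$ and $L\to\infty$ in any manner.
All estimates concern lattices sufficiently far along this limit, and the constant implied by $\lesssim$ never depends on $\Lambda$.

On $\Lambda$, integrals, inner products, kernels and the norms $\n{\cdot}_p$ refer to $\epsilon^d$ times the counting measure.
Furthermore, $\Delta$ is the nearest neighbour Laplacian, $|x|$ is the torus distance to the origin, $\langle x\rangle=1+|x|$ and $\delta_zu=u(\cdot+z)-u$.
A translation invariant operator $T$ is identified with its kernel $T(x)$.
We write $\n T_p$ for the norms of the kernel, $\n T$ for the operator norm on $L^2$, and $T^{[j]}$ for the operator with kernel $T(x)^j$.
Summation by parts in momentum space gives the usual multiplier bound: if $|g^{(j)}(u)|\lesssim(1+u)^{-2-j}$ for all $j$, and $1/L\le k\le1/\epsilon$, then
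\begin{equation}\label{eq:mult}
\big|g(-\Delta/k^2)(x)\big|\lesssim k^d\langle kx\rangle^{-N}\qquad\text{for every }N .
\end{equation}

\subsection{The Lattice Theories}
\begin{definition}
A \textbf{regulator} is a family $R_k=k^2r(-\Delta/k^2)$, $R_0=0$, where $r:[0,\infty)\to[0,1]$ satisfies $r(0)>0$ and is either identically $1$, or smooth and rapidly decreasing with all its derivatives.
\end{definition}
The choice $r\equiv1$ is the Callan-Symanzik regulator and $r(u)=u/(e^u-1)$ is the exponential one.
Set $A_k=1-\Delta+R_k$, $C_k=A_k^{-1}$ and
\[
V(\varphi)=\int\Big[\frac\lambda4\varphi^4+\frac{\mu+a}2\varphi^2\Big],\qquad a=-3\lambda C_0(0)+6\lambda^2\int C_0^{[3]} .
\]
For a source $J\in\R^\Lambda$, let $\omega_{k,J}$ be the probability measure with density proportional to $\exp[-\frac12(\varphi,A_k\varphi)-V(\varphi)+(J,\varphi)]$, and put
\[
W_k(J)=\ln\int e^{(J,\varphi)}\dd\omega_{k,0},\qquad\phi_J=DW_k(J),\qquad G_J=D^2W_k(J).
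\]
Since $W_k$ is strictly convex and superlinear, $J\mapsto\phi_J$ is a diffeomorphism of $\R^\Lambda$.

Let $U_s$ denote the function $W_k$ with $R_k$ replaced by the number $s\ge0$, and set
\[
\Sigma_s(h)=D^2U_s(h),\qquad S_s=\Sigma_s(0),\qquad\chi_s=\n{S_s}_1 .
\]
These depend on $\mu$ and $s$ only through $\mu+s$.
The critical value $\mu_c=\mu_c(\lambda)$ is the infimum of all $\mu$ with $\limsup_{\Lambda\to\R^d}\chi_0<\infty$.

\subsection{Known Inequalities}
\begin{theorem}\label{thm:known}
For all $\Lambda$, $s$ and $h\in\R^\Lambda$:
\begin{enumerate}[label=(\roman*)]
\item $0\le\Sigma_s(h)(x,y)\le S_s(x-y)$;
\item $0\le-\partial_sS_s(x)\le(S_s*S_s)(x)$;
\item $-\Delta S_s\le1$ as operators;
\item $e(s):=\sup_\Lambda\n{S_s-(1+s-\Delta)^{-1}}_1$ is integrable at infinity.
\end{enumerate}
\end{theorem}
Item (i) consists of the FKG and Ding-Song-Sun inequalities \cite{DSS}, \cite[Proposition 2.4]{BD}.
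Item (ii) follows from the inequalities of Griffiths and Lebowitz \cite{GJ87}, and (iii) is the infrared bound \cite{FSS}.
Item (iv) is the proposition ``Small scale, all couplings'' of \cite{BD} with $m^2=1$ and $t=1/s$; it refines \cite{BFS} and implies $\mu_c<\infty$.

We also use the Landau-Kolmogorov inequality.
If a function on $[-1,1]^j$ is bounded by $\eta$, and its derivatives up to order $l$ by $b\ge\eta$, then its derivatives of order $i\le l$ are $\lesssim\eta^{1-i/l}b^{i/l}$.

Finally, recall the Hubbard-Stratonovich transformation.
Multiply a measure with generating function $U$ by $\exp[\frac12(\varphi,Q\varphi)]$, where $Q\ge0$.
The new measure with source $J$ is then the average of the old ones with the random source
\begin{equation}\label{eq:HS}
h=J+Q^{1/2}\zeta\overset{\text{law}}=J+Q\varphi+Q^{1/2}\xi .
\end{equation}
Here $\zeta$ has density proportional to $\exp[U(J+Q^{1/2}\zeta)-\frac12\n\zeta_2^2]$, $\varphi$ follows the new measure, and $\xi$ is an independent white noise.

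\section{Covariance Bounds for Arbitrary Sources}\label{sec:cov}
\begin{lemma}\label{lem:two}
We have $e(s)=o(1/s)$ and $\Sigma_s(h)\le M_s:=\frac12(S_s+\chi_s)$ as operators.
If $\chi_{s_0}\lesssim1$, then for $t\ge s\ge s_0$ and $N\ge2$,
\[
S_s\lesssim(1+s-\Delta)^{-1},\qquad\exp\int_s^t\chi_\tau\dd\tau\lesssim\frac{1+t}{1+s},\qquad\int S_s(x)|x|^N\dd x\lesssim(1+s)^{-2}.
\]
\end{lemma}
\begin{proof}
For fixed $\eta\in(0,\frac12)$, integrability yields $s_-\in[(1-\eta)s,s]$ and $s_+\in[s,(1+\eta)s]$ with $e(s_\pm)=o(1/s)$.
Both kernels in the definition of $e$ decrease with $s$, so $e(s)\le e(s_-)+e(s_+)+O(\eta/s)$.
This is the first claim.
The second follows from theorem \ref{thm:known}(i), because
\[
(f,\Sigma_s(h)f)\le\iint S_s(x-y)\max\{f(x)f(y),0\}=\tfrac12(f,S_sf)+\tfrac12(|f|,S_s|f|).
\]
The next two follow from (iii), (iv) and the monotonicity of $\chi_s$.

For even $j$, let $I_j(s)=\int S_s(x)x_1^j\dd x$ with $|x_1|\le L/2$.
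By (ii) and reflection symmetry,
\[
-I_j'\le2\chi_sI_j+\sum_{0<i<j,\ i\text{ even}}\binom jiI_iI_{j-i}.
\]
On a fixed lattice, Laplace's method gives $t^2S_t(x)\to\Delta(x)$ for $x\ne0$ as $t\to\infty$.
Hence $t^2I_j(t)\to2\epsilon^{j-2}\le2$ for $j\ge2$.
Integrating down from infinity, we obtain $(1+s)^2I_j(s)\lesssim1$ by induction on $j$.
\end{proof}

The measure $\omega_{k,J}$ arises from the ferromagnetic one with $s=k^2$ by \eqref{eq:HS} with $Q=Q_k:=k^2-R_k$.
The following condition makes the law of $\zeta$ uniformly log-concave.
\begin{definition}
A number $k_0\ge0$ is \textbf{admissible} if $\chi_{k_0^2}\lesssim1$ and there is a $\theta<1$ such that $\n{Q_k^{1/2}\Sigma_{k^2}(h)Q_k^{1/2}}\le\theta$ for all $k\ge k_0$, all $h$ and all $\Lambda$ sufficiently far along the limit.
\end{definition}
\begin{theorem}\label{thm:adm}
For every $\lambda>0$, the number $k_0$ is admissible in each of these cases:
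\begin{enumerate}[label=(\alph*)]
\item $r\equiv1$ and $\mu+k_0^2>\mu_c$;
\item $r$ and $\mu$ are arbitrary and $k_0$ is large enough;
\item $r$ is arbitrary, $\mu$ is large enough and $k_0=0$;
\item $\mu>\mu_c$, $k_0=0$ and $r(u)=\tilde r(\varsigma u)$, where $\tilde r$ is any regulator profile with $\tilde r(0)=1$ and $\varsigma>0$ is small enough.
\end{enumerate}
\end{theorem}
Up to a rescaling of $k$, the regulator in (d) is $\varsigma$ times the one with profile $\tilde r$.
\begin{proof}
In case (a), $Q_k=0$.
In cases (b) and (c), $\sigma=1+\mu+k^2$ is large, $k^2/\sigma\le1+o(1)$ and $\n{S_{k^2}-(\sigma-\Delta)^{-1}}_1=o(1/\sigma)$.
Therefore
\[
\n{Q_kM_{k^2}}\le\sup_{u\ge0}\frac{1-r(u)}2\Big(1+\frac1{1+u}\Big)+o(1),
\]
and the supremum is less than $1$ because $r(0)>0$.

In case (d) this bound is uniform in $\varsigma\le1$, so only a fixed range $k\le k_1$ remains.
If $\tau\chi_s<1$, then \eqref{eq:HS} with $Q=\tau$ and the Brascamp-Lieb inequality \cite{BL} give
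\begin{equation}\label{eq:BL}
\Sigma_{s-\tau}(J)=\E\,\Sigma_s(h)+\operatorname{Cov}\big(DU_s(h)\big)\le\E\big[\Sigma_s(h)(1-\tau\Sigma_s(h))^{-1}\big].
\end{equation}
Let $\Pi$ be the spectral projection onto $-\Delta\ge N$ and let $y(s)=\sup_h\n{\Pi\Sigma_s(h)\Pi}$.
By \eqref{eq:BL}, $y(s-\tau)\le y(s)/(1-\tau\chi_s)$.
Iterating with small steps gives $y(s')\lesssim s\,y(s)$ for $s'\le s$ and $s\ge1$.

Now fix $\kappa>1$ and take $s\ge k_1^2$ so large that $\tau=(\kappa-1)s$ satisfies $\tau\chi_{\kappa s}<1$.
Then \eqref{eq:BL} and operator monotonicity give $\Sigma_s(J)\le M_{\kappa s}(1-\tau M_{\kappa s})^{-1}$.
For large $s$ and $N=10\kappa s$ we have $M_{\kappa s}\le2/(3\kappa s)$ on the range of $\Pi$, so $y(s)\le2/(\kappa s)$.
Thus $y\lesssim1/\kappa$ on $[0,k_1^2]$.
Since $Q_k\le c\varsigma N+k_1^2\Pi$, the norm to be estimated is at most $c\varsigma N\chi_0+k_1^2y(k^2)$.
Choose $\kappa$ large and then $\varsigma$ small.
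\end{proof}

From now on $k_0$ is admissible and $k\ge k_0$.
Let $I=[k_0,\infty)$, with the point $0$ removed unless $r\equiv1$.
The single value $k=0$ is always covered by the case $r\equiv1$.
Constants may depend on $k$ but are bounded on compact subsets of $I$.
We say \textbf{uniformly} if they do not depend on $k$.

\begin{lemma}\label{lem:cov}
For all $J$ and $f$, and uniformly in $k$,
\[
(f,G_Jf)\lesssim\min\{\n f_{6/5}^2,\n f_2^2\},\qquad\n{G_Jf}_\infty\lesssim\n f_2 .
\]
Moreover, $\n{wG_Jf}_2\lesssim\n{wf}_2$ for all weights $w(x)=\langle x-y\rangle^{\pm N}$, and for $N=2$ this holds uniformly in $k\le1$.
The same is true if $Q_k$ is multiplied by a number in $[0,1]$.
\end{lemma}
\begin{proof}
We drop the indices $k$ and $k^2$.
Run the Langevin dynamics of $\zeta$ in \eqref{eq:HS} for the sources $J$ and $J+f$, with the same noise and initial value.
The two fields $h$ differ by $f+v$, where
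\[
\dot v=-v+Q\bar\Sigma(f+v),\qquad v(0)=0,
\]
and $\bar\Sigma$ is a time-dependent average of Hessians $\Sigma(h)$.
By log-concavity the dynamics converges to equilibrium, so $\phi_{J+f}-\phi_J$ is the long-time limit of $\E[\bar\Sigma(f+v)]$.

Put $\tilde Q=Q+(1-\theta)/(2\chi)$, which is uniformly comparable to $1/\chi$.
In the norm $\n{\tilde Q^{-1/2}\cdot}_2$, the operator $Q\bar\Sigma$ has norm at most $(1+\theta)/2$.
Hence $\n v_2\lesssim\chi^{-1}\n{S|f|}_2$, which gives
\[
(f,G_Jf)\lesssim(|f|,S|f|),\qquad\n{G_Jf}_\infty\lesssim\n S_2\n f_2 .
\]
The first claims follow from $S\lesssim C_0$ and the Sobolev inequality.

For the weights, replace $w$ by the equivalent $w_\eta=(1+\eta|x-y|)^{\pm N}$.
If $|T(x,x')|\le\bar T(x-x')$, then
\[
\n{w_\eta Tw_\eta^{-1}-T}\le\int\bar T(z)\big[(1+\eta|z|)^N-1\big]\dd z .
\]
For $T=\bar\Sigma$ and $T=Q$ this is $O(\eta)$, by lemma \ref{lem:two} and \eqref{eq:mult}.
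The bound is uniform in $k\le1$ if $N=2$.
So for small $\eta$, the operator $Q\bar\Sigma$ is also a strict contraction in the norm $\n{\tilde Q^{-1/2}w_\eta\cdot}_2$, and $\n{wv}_2\lesssim\n{wf}_2$.
\end{proof}

Because these bounds hold for all sources, $(\varphi-\phi_J,f)$ is sub-Gaussian under $\omega_{k,J}$.
Thus, for every $p<\infty$ and uniformly in $k$ and $J$,
\begin{equation}\label{eq:subG}
\n{(\varphi-\phi_J,f)}_{L^p(\omega_{k,J})}\lesssim\min\{\n f_{6/5},\n f_2\}.
\end{equation}
\begin{corollary}\label{cor:cum}
For $j\ge2$, the forms $D^jW_k(J)$ are bounded on $L^2$ uniformly in $J$.
If each $f_i$ is supported in a unit cube and the union of these cubes has diameter $\varrho$, then for every $N$,
\[
|D^jW_k(J)(f_1,\dots,f_j)|\lesssim\varrho^{-N}\prod_i\n{f_i}_2 .
\]
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:subG}.
For the second, normalise the $f_i$ and let $f_1,f_2$ be the most distant pair.
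The function $\tau\mapsto(f_1,G_{J+\sum\tau_if_i}f_2)$ is $O(\varrho^{-2N})$ by lemma \ref{lem:cov} and has bounded derivatives.
Apply the Landau-Kolmogorov inequality.
\end{proof}

\section{A Renormalised Equation of Motion}\label{sec:eom}
Our aim is to control the force
\[
F(J)=J-A_k\phi_J=\int V'(\varphi)\dd\omega_{k,J},\qquad V'(\varphi)=\lambda\varphi^3+(\mu+a)\varphi,
\]
in which the counterterm diverges as $\epsilon\to0$.
We interpolate between $A_k$ and infinite mass by
\[
B_t=A_k+\frac t{k^2}Q_k\quad(0\le t<k^2),\qquad B_t=1+t-\Delta\quad(t\ge k^2).
\]
Set $q_t=\dot B_t\ge0$, $K_t=B_t^{-1}$ and
\[
\alpha=\tfrac1{100},\qquad m_t=(1+\max\{t,k^2\})^{1/2},\qquad\ell_t=m_t^{1/2+2\alpha}.
\]
The index $t$ is often omitted.
We have $\n{q_t}_1\lesssim1$ uniformly, and
\begin{equation}\label{eq:K}
\begin{gathered}
K_t\lesssim(m^2-\Delta)^{-1},\qquad\n{K_t}_1\lesssim m^{-2},\qquad\n{\delta_zK_t}_1\lesssim m^{-1}|z|,\qquad|K_t(z)|\lesssim|z|^{-d/3},\\
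|K_t(0)-C_0(0)|\lesssim m,\qquad\Big|\int\big(K_t^{[3]}-C_0^{[3]}\big)\Big|\lesssim1+\ln m .
\end{gathered}
\end{equation}
For $t\ge k^2$ these are standard properties of the massive lattice Green function.
For $t<k^2$ they follow from that case, since \eqref{eq:mult} applies to $k^2(K_t-K_{k^2})$ and $K_t=K_{k^2}[1+(B_{k^2}-B_t)K_t]$.
They are uniform if $t\ge k^2$ or $k\ge1$.
By Plancherel's theorem and interpolation,
\begin{equation}\label{eq:K2}
\n{K_t}_2\lesssim m^{-1/2},\qquad\n{K_t}_{6/5}\lesssim m^{-3/2},\qquad\int|K_t(z)|^3|z|^\alpha\dd z\lesssim m^{-\alpha}.
\end{equation}
The first two bounds hold for $\delta_zK_t$ with an extra factor $(m|z|)^{2\alpha}$.

For a random field $u$ and $\gamma>0$, let
\[
\n u_{0,p}=\sup_x\n{u(x)}_{L^p},\qquad\n u_{\gamma,p}=\n u_{0,p}+\sup_{z\ne0}|z|^{-\gamma}\n{\delta_zu}_{0,p}.
\]
For deterministic $u$ this is the H\"older norm $\n u_{C^\gamma}$.
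Conditional expectations contract these norms, and products are estimated by H\"older's inequality.

\subsection{The Main Estimate}
We use stochastic localisation; see \cite{BBD} for its relation to Polchinski's equation.
Let $J$ be a source, possibly random.
Given $J$, let $\varphi$ have the law $\omega_{k,J}$, and let $\beta$ be an independent Brownian motion in $L^2(\Lambda)$.
Define
\[
h_t=J+(B_t-B_0)\varphi+\int_0^tq_s^{1/2}\dd\beta_s,\qquad\psi_t=K_th_t,
\]
and let $\mathcal F_t$ be the filtration of $h$.
By Bayes' formula, the law of $\varphi$ given $\mathcal F_t$ is the measure with $A_k$ replaced by $B_t$ and with source $h_t$.
Set $\bar\varphi_t=\E[\varphi|\mathcal F_t]$ and $F_t=\E[V'(\varphi)|\mathcal F_t]$, so that $F_0=F(J)$.
Integration by parts and the innovation theorem give
\begin{equation}\label{eq:loc}
\bar\varphi_t=\psi_t-K_tF_t,\qquad\dd h_t=q_t\bar\varphi_t\dd t+q_t^{1/2}\dd\tilde\beta_t,\qquad\dd\psi_t=\dot K_tF_t\dd t+\dd X_t .
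\end{equation}
Here $\tilde\beta$ is a Brownian motion and $X_t=\int_0^tK_sq_s^{1/2}\dd\tilde\beta_s$ is a Gaussian $\mathcal F_t$-martingale with covariance $K_0-K_t$.

The second order approximation of the force is $P_t=v_t+\tilde v_t$, where
\begin{align*}
v_t(\psi)&=\lambda\psi^3+b_t\psi,&b_t&=\mu+3\lambda\,[K_t(0)-C_0(0)],\\
\tilde v_t(\psi)&=\mathcal L_t\psi-v_t'(\psi)\,K_tv_t(\psi)-\tfrac12v_t''(\psi)\,K_t^{[2]}v_t'(\psi),&\mathcal L_t&=6\lambda^2\Big[\int C_0^{[3]}-K_t^{[3]}\Big].
\end{align*}
\begin{theorem}\label{thm:force}
Let $t_0\ge0$, and assume $t_0\ge k^2$ or $k\ge1$.
Suppose that for all $p$ and $t\ge t_0$,
\begin{equation}\label{eq:hyp}
\n{\phi_J}_{0,p}\le c_p\,m_{t_0}^{1/2},\qquad\n{K_tJ}_{2\alpha,p}\le c_p\,\ell_t .
\end{equation}
Then for all $p$ and $t\ge t_0$, uniformly in $k$ and $t_0$,
\[
\n{\psi_t-K_tJ}_{0,p}\lesssim m^{1/2},\quad\n{\psi_t}_{2\alpha,p}\lesssim\ell,\quad\n{F_t}_{\alpha,p}\lesssim\ell^3,\quad\n{F_t-P_t(\psi_t)}_{\alpha,p}\lesssim m^{-1/3}.
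\]
\end{theorem}
\begin{proof}
Write
\[
\psi_t-K_tJ=K_t(B_t-B_0)\phi_J+K_t(B_t-B_0)(\varphi-\phi_J)+K_t\int_0^tq_s^{1/2}\dd\beta_s ,
\]
and note that $\n{B_t-B_0}_1\lesssim m^2$.
We estimate the three terms by \eqref{eq:K}, by \eqref{eq:subG} with \eqref{eq:K2}, and by the $L^2$ bound in \eqref{eq:K2}, respectively.
This proves the first two claims.
In the same way $\n{K_t\varphi}_{\alpha,p}\lesssim1$.

Next we bound the approximation.
We have $|b_t|\lesssim\ell^2$ and $\n{K_t^{[2]}}_1\lesssim m^{-1}$, and
\begin{equation}\label{eq:L}
\mathcal L_tu=-6\lambda^2u\int\big(K_t^{[3]}-C_0^{[3]}\big)-6\lambda^2\int K_t(z)^3\,\delta_zu\dd z .
\end{equation}
Since $\n{\delta_zu}_{\alpha,p}\lesssim|z|^\alpha\n u_{2\alpha,p}$, it follows that $\n{\mathcal L_tu}_{\alpha,p}\lesssim m^\alpha\n u_{2\alpha,p}$.
Moreover, $\dot K=-KqK$ satisfies $\n{\dot K}_1\lesssim m^{-4}$ and $\n{\dot Ku}_{2\alpha,p}\lesssim m^{-4+2\alpha}\n u_{0,p}$.
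Evaluated at $\psi_t$, therefore,
\begin{equation}\label{eq:P}
\n v_{\alpha,p}\lesssim\ell^3,\quad\n{v'}_{\alpha,p}\lesssim\ell^2,\quad\n{\tilde v}_{\alpha,p}\lesssim m^{-2}\ell^5,\quad\n{D\tilde v\,\dot Ku}_{\alpha,p}\lesssim m^{-6}\ell^4\n u_{\alpha,2p}.
\end{equation}

Let $\mathcal D=\partial_t-\frac12\Tr(\dot K_tD^2)$.
It annihilates $v_t(\psi(x))$ and all its derivatives $v_x^{(j)}=v_t^{(j)}(\psi(x))$.
Hence, with $K=K_t(x-y)$,
\[
\mathcal D\Big[\frac{K^j}{j!}v_x^{(j)}v_y^{(j-1)}\Big]=\dot K\Big[\frac{K^{j-1}}{(j-1)!}v_x^{(j)}v_y^{(j-1)}-\frac{K^j}{j!}v_x^{(j+1)}v_y^{(j)}\Big].
\]
The sum over $j=1,2,3$ telescopes and shows that $\mathcal D\tilde v=-v'\dot Kv$.
On the fixed lattice, $P_t\to V'$ and $\psi_t\to\varphi$ in every $L^p$ as $t\to\infty$.
So It\^o's formula and \eqref{eq:loc} give, for $\rho_t=F_t-P_t(\psi_t)$,
\begin{equation}\label{eq:BSDE}
\rho_t=\E\Big[\int_t^\infty\big(H_s+DP_s\,\dot K_s\rho_s\big)\dd s\,\Big|\,\mathcal F_t\Big],\qquad H=D\tilde v\,\dot KP+v'\dot K\tilde v .
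\end{equation}
By \eqref{eq:P}, $\n H_{\alpha,p}\lesssim m^{-6}\ell^7\le m^{-7/3}$.

The linear term must be estimated without changing $p$.
If all moments of a random variable $Y$ are $\lesssim1$, then splitting at $|Y|=m^\alpha$ gives, for every $N$,
\begin{equation}\label{eq:trunc}
\n{YZ}_{L^p}\lesssim m^\alpha\n Z_{L^p}+m^{-N}\n Z_{L^{2p}} .
\end{equation}
The term $\mathcal L\dot K\rho$ has deterministic coefficients and norm $\lesssim m^{-4+3\alpha}\n\rho_{\alpha,p}$.
Every other term of $DP\,\dot K\rho$ is an integral of a monomial in translates of $\psi_t$ times a translate of $\dot K\rho$.
The total mass of its coefficients times $\ell^{\text{degree}}$ is $\lesssim\ell^2$.
We apply \eqref{eq:trunc} to the normalised monomials and to their difference quotients.
The last term of \eqref{eq:trunc} is harmless, because
\[
\dot K_tF_t=q_t\big(\E[K_t\varphi|\mathcal F_t]-K_t\psi_t\big)
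\]
shows that $\n{\dot K\rho}_{\alpha,2p}$ is bounded by a power of $m$.
Thus $\n{DP\,\dot K\rho}_{\alpha,p}\lesssim m^{-3+5\alpha}\n\rho_{\alpha,p}+m^{-3}$, and \eqref{eq:BSDE} yields
\[
\n{\rho_t}_{\alpha,p}\lesssim m_t^{-1/3}+\int_t^\infty m_s^{-3+5\alpha}\n{\rho_s}_{\alpha,p}\dd s .
\]
The left side is bounded on each fixed lattice and $\int_0^\infty m_s^{-3+5\alpha}\dd s\lesssim1$.
Gr\"onwall's inequality gives the last claim, and the third follows from \eqref{eq:P}.
\end{proof}

Let $\mathcal B_\kappa$ be the set of deterministic sources $J+f$ with $\n{\phi_J}_{C^{2\alpha}}\le\kappa$ and $\n f_2\le\kappa$.
It contains the $L^2$ ball of radius $\kappa$.
\begin{corollary}\label{cor:B}
For every $\kappa$ there is an $m_*$, independent of $k$, such that \eqref{eq:hyp} holds with $c_p=1$ on $\mathcal B_\kappa$ whenever $t_0$ is as in theorem \ref{thm:force} and $m_{t_0}\ge m_*$.
In particular, $\n F_{C^\alpha}\lesssim\ell_{t_0}^3$ on $\mathcal B_\kappa$, uniformly in $k$.
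\end{corollary}
\begin{proof}
Let $\n{\phi_J}_{C^{2\alpha}}\le\kappa$, and suppose first that $\n{F(J)}_\infty\le m_{t_0}^2$.
From $K_tJ=K_tB_0\phi_J+K_tF(J)$ and $\n{K_tB_0}_1\lesssim1$ we get $\n{K_tJ}_{C^{2\alpha}}\lesssim\kappa+m_t^{2\alpha}$.
Adding $f$ changes this norm and $\n{\phi_J}_\infty$ by $O(\kappa)$, by \eqref{eq:K2} and lemma \ref{lem:cov}.
So \eqref{eq:hyp} holds for large $m_*$.
Then $F(J)=\E F_{t_0}$ is $\lesssim\ell_{t_0}^3$, and therefore at most $\frac12m_{t_0}^2$ if $m_*$ is large.
Since $F(0)=0$, continuity along the sources of $\tau\phi_J$, $0\le\tau\le1$, removes the supposition.
\end{proof}

\subsection{Consequences for the Propagator}
In this subsection constants may depend on $\kappa$.
\begin{lemma}\label{lem:G}
For $J\in\mathcal B_\kappa$, the kernel of $G_J-C_k$ is bounded in $C^\alpha(\Lambda^2)$.
Moreover, for all large $t$ with $\epsilon m_t\le1$,
\begin{equation}\label{eq:lower}
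(f,G_Jf)\ge\frac{\n f_2^2}{2m_t^2}-\frac12\int S_t(z)\n{\delta_zf}_2^2\dd z .
\end{equation}
The threshold for $t$ is uniform for bounded $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:loc}, $\varphi=\psi_0+X_\infty+Y$ with $Y=\int_0^\infty\dot K_tF_t\dd t$, and $X_\infty$ has covariance $C_k$.
The martingale property extends the bound on $F_t$ to $t\le t_0$.
Since $m^{-4}\ell^3$ is integrable in $t$, the fields $Y$ and $\psi_t-X_t$ are bounded in the norms $\n\cdot_{\alpha,p}$.
Here we used that $\psi_0=C_kJ$ is bounded in $C^\alpha$ by corollary \ref{cor:B}.
It remains to bound
\[
\E[X_\infty(x)Y(y)]=\int_0^\infty\E\big[X_t(x)(\dot K_tF_t)(y)\big]\dd t .
\]
We have $v_t(X_t)=\lambda\,{:}X_t^3{:}+b_0X_t$, with Wick ordering in the covariance of $X_t$.
Thus $\n{F_t-\lambda\,{:}X_t^3{:}}_{\alpha,2}\lesssim\ell^2$ by theorem \ref{thm:force} and \eqref{eq:P}.
The Wick cube is orthogonal to $X_t$, so the integrand has $C^\alpha$ norm $\lesssim m^{-4}\ell^3$.
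This proves the first claim.

For the second, let $t\ge\max\{t_0,2k^2+1\}$ and $T=\E\,\Sigma_t(h_t)$.
Conditioning on $\mathcal F_t$ gives $G_J\ge T$, and $0\le T(x,y)\le S_t(x-y)$.
The increment $\xi=\beta_t-\beta_{k^2}$ is independent of $h_t-\xi$.
Gaussian integration by parts in $\xi$, applied to $DU_t(h_t)=K_th_t-K_tF_t$, gives
\[
(t-k^2)\,(Tg-K_tg)(x)=-\E\big[(K_tF_t)(x)\,(\xi,g)\big].
\]
Let $g$ be the indicator function of the ball of radius $4/m$ about $x$.
Then $\n g_2\lesssim m^{-1}$, so $|Tg-K_tg|(x)\lesssim m^{-4}\ell^3=o(m^{-2})$.
The kernel $K_t$ is positive, with mass $m^{-2}$ and second moment at most $2d\,m^{-4}$.
Hence $(K_tg)(x)\ge\frac58m^{-2}$, and $\int T(x,y)\dd y\ge\frac12m^{-2}$ for large $t$.
Finally,
\[
(f,Tf)=\iint T(x,y)f(x)^2-\frac12\iint T(x,y)[f(x)-f(y)]^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:der}
There is a $\gamma>0$ such that for $J\in\mathcal B_\kappa$,
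\begin{equation}\label{eq:DF}
\n{DF(J)f}_2\lesssim\n f_2,\qquad\n{\delta_zDF(J)f}_2\lesssim|z|^\gamma\n f_2 .
\end{equation}
If $\n J_2\le\kappa$, then also
\begin{equation}\label{eq:dom}
|G_J(x,y)-G_0(x,y)|\lesssim\int\langle x-z\rangle^{-4}J(z)^2\dd z .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi(J)$ be either $F(J)$ or the kernel of $G_J-C_k$.
Both are bounded in $C^\alpha$ on $\mathcal B_{\kappa+2}$.
Let $\eta_i$ be convolution in all variables with a normalised smooth bump of radius $2^{-i}$, which is the identity once $2^{-i}<\epsilon$.
Then $\Phi=\sum_{i\ge0}\Phi_i$ with $\Phi_0=\eta_0\Phi$ and $\Phi_i=(\eta_i-\eta_{i-1})\Phi$, and $|\Phi_i|\lesssim2^{-\alpha i}$.

Let $f_1,\dots,f_j$ be normalised in $L^2$ and supported in unit cubes.
Let $\varrho$ be the diameter of these cubes together with the point $x$ at which $\Phi_i$ is evaluated.
Recall that $F=J-A_kDW_k$.
Corollary \ref{cor:cum} therefore gives
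\[
|D^j\Phi_i(f_1,\dots,f_j)|\lesssim2^{ci}\varrho^{-N}
\]
for all $j\ge1$ and $N$, with $c$ independent of $j$ and $N$.
For $\delta_z\Phi_i$ with $|z|\le1$, the same bound holds with an extra factor $|z|$.

The Landau-Kolmogorov inequality with large $l$ bounds the first two derivatives of $\Phi_i$ by $2^{-\alpha i/2}$.
A weighted geometric mean with the preceding bound turns this into $2^{-\alpha i/4}\varrho^{-N}$.
Summing over $i$, we find
\[
|D\Phi|+|D^2\Phi|\lesssim\varrho^{-N},\qquad|\delta_zD\Phi|\lesssim\varrho^{-N}\sum_i\min\{2^{-\alpha i/4},|z|2^{ci}\}\lesssim|z|^\gamma\varrho^{-N}.
\]
Now \eqref{eq:DF} follows from Schur's test over unit cubes.
Since $G_J$ is even in $J$, Taylor's formula of second order gives \eqref{eq:dom}.
\end{proof}

\begin{corollary}\label{cor:inv}
For $J\in\mathcal B_\kappa$ we have $\n f_2\lesssim\n{A_kG_Jf}_2\lesssim\n f_2$.
\end{corollary}
\begin{proof}
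The identity $A_kG_J=1-DF(J)$ gives the upper bound.
If $\n f_2=1$ and $\eta=\n{A_kG_Jf}_2$, it also gives $\n{\delta_zf}_2\lesssim\eta+|z|^\gamma$.
By \eqref{eq:lower} and lemma \ref{lem:two},
\[
\eta\ge(f,G_Jf)\ge m^{-2}\big(\tfrac12-c\eta^2-c\,m^{-2\gamma}\big).
\]
Fixing a large $m$ bounds $\eta$ from below.
\end{proof}

\section{Removal of the Regularisation}\label{sec:limit}
We regard lattice functions as step functions on the box of side $L$ centred at the origin, extended by zero.
Let $\Pi^\Lambda$ be the orthogonal projection of $L^2(\R^d)$ onto them.
Lattice objects are composed with $\Pi^\Lambda$ and receive a superscript $\Lambda$ where necessary.

By Plancherel's theorem and dominated convergence, the kernels of $K_t$, $K_tq_s$ and $K_tq_s^{1/2}$ converge in $L^2$ to their continuum counterparts.
The first two also converge in $L^1$, by their uniform decay.
The kernel of $K_t-C_0$ converges boundedly and pointwise.
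Hence $b_t$ and $\int(K_t^{[3]}-C_0^{[3]})$ converge, and by \eqref{eq:L} and \eqref{eq:K} the kernel of $K_t\mathcal L_t$ converges in $L^1$.
All these limits are rotation invariant.

\begin{theorem}\label{thm:limit}
For $k\ge k_0$, the functions $W_k^\Lambda$ converge pointwise on $L^2(\R^d)$ as $\Lambda\to\R^d$.
The limit $W_k$ is Euclidean invariant.
It is the logarithm of the moment-generating function of a measure on $\mathcal S'(\R^d)$, to which $\omega^\Lambda_{k,0}$ converges weakly.
\end{theorem}
\begin{proof}
Let $\Lambda'$ be a second lattice, moved by a fixed Euclidean motion, and mark its objects with primes.
Let $w=\langle x\rangle^{-2}$, centred at the origin of $\Lambda'$ and made constant on its cells.
We claim that for $J\in C_c(\R^d)$,
\begin{equation}\label{eq:cauchy}
\n{w(\phi_J-\phi'_J)}_2\to0\qquad\text{as }\Lambda,\Lambda'\to\R^d .
\end{equation}

Extend $\tilde\beta$ in \eqref{eq:loc} by independent noise to a cylindrical Brownian motion on $L^2(\R^d)$.
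Drive the second theory with the drift of the first:
\[
h'_t=\Pi'J+\int_0^tq'_s\bar\varphi_s\dd s+\int_0^t(q'_s)^{1/2}\dd\tilde\beta_s=:Z_t+\Xi_t ,
\]
where $\Xi_t$ is the stochastic integral.
Let $\bar\varphi'_t$ and $G'_t$ be the mean and covariance of the measure on $\Lambda'$ with operator $B'_t$ and source $h'_t$.
Its unnormalised moment-generating function solves $\partial_t+\frac12\Tr(q'_tD^2)=0$.
By It\^o's formula, $\bar\varphi'_t$ therefore has the drift $G'_tq'_t(\bar\varphi_t-\bar\varphi'_t)$.
As $\bar\varphi_t$ is a martingale, $\vartheta_t=\bar\varphi_t-\bar\varphi'_t$ satisfies
\[
\E\n{w\vartheta_t}_2\le\E\n{w\vartheta_T}_2+\int_t^T\E\n{wG'_sq'_s\vartheta_s}_2\dd s .
\]
For $s<k^2$ the norm of $wG'_sq'_sw^{-1}$ is $\lesssim1$, by lemma \ref{lem:cov}.
For $s\ge k^2$ it is at most $\int S'_s(z)\langle z\rangle^2\dd z\le\chi'_s+O(m_s^{-3})$.
Gr\"onwall's inequality and lemma \ref{lem:two} give
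\begin{equation}\label{eq:stab}
\n{w\vartheta_0}_2\lesssim m_T^2\,\E\n{w\vartheta_T}_2 .
\end{equation}

Fix a large $T$ and write $m=m_T$.
We check \eqref{eq:hyp} for the Callan-Symanzik theory on $\Lambda'$ with regulator $T$, random source $h'_T$ and $t_0=0$.
Theorem \ref{thm:force} for the first theory gives $\n{\bar\varphi_T}_{0,p}\lesssim m^{1/2}$.
By the martingale property, $\n{Z_T}_{0,p}\lesssim m^{5/2}$.
The field $\Xi_T$ is centred Gaussian with covariance at most $T$.
Hence $\n{K'_th'_T}_{2\alpha,p}\lesssim\ell_t$ for $t\ge T$.
Furthermore, theorem \ref{thm:known}(i) gives
\[
|DU'_T(h'_T)|\le S'_T*|Z_T|+|DU'_T(\Xi_T)| .
\]
The function $DU'_T(\cdot)(x)$ is odd, with Lipschitz constant $\n{S'_T}_2\lesssim m^{-1/2}$ on $L^2$.
By Gaussian concentration, both terms on the right are $\lesssim m^{1/2}$ in $\n\cdot_{0,p}$.

So theorem \ref{thm:force} applies to both theories.
With $\psi'_T=K'_Th'_T$ it yields
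\[
\vartheta_T=\big[\psi_T-K_TP_T(\psi_T)\big]-\big[\psi'_T-K'_TP'_T(\psi'_T)\big]+O(m^{-7/3})
\]
in the norm $\n\cdot_{0,2}$.
The fields $\psi_T$ and $\psi'_T$ are integrals of the same $J$, $\bar\varphi$ and $\dd\tilde\beta$, against kernels with the same limits.
Thus $\psi_T(x)-\psi'_T(x)\to0$ in every $L^p$, for each $x$.
The coefficient kernels of the polynomials $K_TP_T$ and $K'_TP'_T$ have the same $L^1$ limits, and all moments are bounded.
By dominated convergence, the two brackets cancel in the limit.
Since $w\in L^2$, \eqref{eq:stab} gives $\limsup\n{w\vartheta_0}_2\lesssim m_T^{-1/3}$.
Letting $T\to\infty$ proves \eqref{eq:cauchy}.

The Hessians of $W^\Lambda_k$ are uniformly bounded.
So \eqref{eq:cauchy} implies convergence on all of $L^2$, uniformly on compact sets, to a limit that is unaffected by the motion.
Bounded subsets of $\mathcal S$ are precompact in $L^2$, and the last claim follows from the convergence theorem for moment-generating functions in \cite[Section 4]{Z21}.
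\end{proof}

By corollary \ref{cor:cum} and convergence of difference quotients, $W_k$ is smooth on $L^2$ and all derivatives of $W^\Lambda_k$ converge pointwise as multilinear forms.
From now on, symbols without the superscript $\Lambda$ refer to $\R^d$.
For $\phi\in H^2$ we use the approximation $\phi^\Lambda=C_0^\Lambda(1-\Delta)\phi$.
It converges to $\phi$ in $L^2$, and both $\n{\phi^\Lambda}_{C^{2\alpha}}$ and $\n{A^\Lambda_0\phi^\Lambda}_2$ are $\lesssim\n\phi_{H^2}$.

\begin{theorem}\label{thm:diffeo}
The map $DW_k:L^2\to H^2$ is a $C^1$ diffeomorphism.
Its inverse $J_k$ is Lipschitz on bounded sets, locally uniformly in $k\in I$.
The lattice source $J_k^\Lambda$ with mean field $\phi^\Lambda$ converges weakly to $J_k(\phi)$.
\end{theorem}
\begin{proof}
Consider any sequence $\Lambda\to\R^d$, with sources $J^\Lambda$ that are bounded in $L^2$.
For compactly supported $f$, the functions $G^\Lambda_{J^\Lambda}f$ have bounded lattice Laplacians by corollary \ref{cor:inv}, and bounded weighted norms by lemma \ref{lem:cov}.
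They are therefore precompact in $L^2$, and by density this holds for every $f\in L^2$.
Consequently $G^\Lambda_Jf\to G_Jf$ and $\phi_J^\Lambda\to\phi_J$ strongly, with limits in $H^2$.
Moreover, if $J^\Lambda\rightharpoonup J$, then
\[
(f,\phi^\Lambda_{J^\Lambda}-\phi^\Lambda_J)=\int_0^1\big(G^\Lambda_{J+\tau(J^\Lambda-J)}f,J^\Lambda-J\big)\dd\tau\to0 .
\]

Let $\phi\in H^2$.
The lattice sources of $\tau\phi^\Lambda$, $0\le\tau\le1$, lie in a fixed $\mathcal B_\kappa$.
By corollary \ref{cor:inv}, $J_k^\Lambda$ is bounded in $L^2$ and depends on $\phi$ in a Lipschitz manner on bounded sets.
Each weak limit point $J$ satisfies $\phi_J=\phi$, so $DW_k$ is surjective.
Taking weak limits of $(G_J^\Lambda)^{-1}\phi^\Lambda$ shows likewise that $G_J$ maps onto $H^2$.
Being symmetric with dense range, $G_J$ is injective, hence an isomorphism $L^2\to H^2$.
So $W_k$ is strictly convex, $DW_k$ is injective, and the weak limit point is unique.

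Finally, \eqref{eq:DF} passes to the limit.
Thus $DF(J)=1-A_kG_J$ is bounded as a map $L^2\to H^{\gamma/2}$, for bounded $J$.
It depends continuously on $J$ as a map $L^2\to H^{-2}$, and by interpolation also as a map $L^2\to L^2$.
Hence $DW_k$ is $C^1$, and the inverse function theorem applies.
\end{proof}

\section{The Functional Renormalisation Group Equation}\label{sec:FRGE}
The \textbf{effective average action} of the theory without cutoffs is
\[
\Gamma_k(\phi)=W_k^c(\phi)-\tfrac12(\phi,R_k\phi),\qquad W_k^c(\phi)=\sup_{J\in L^2}\big[(J,\phi)-W_k(J)\big].
\]
It is Euclidean invariant and vanishes at zero.
By theorem \ref{thm:diffeo} it is a $C^2$ function on $H^2$, with
\[
D_\phi\Gamma_k=J_k(\phi)-R_k\phi,\qquad\big(D^2_\phi\Gamma_k+R_k\big)^{-1}=G_{J_k(\phi)} .
\]
Integrating the first identity along $\tau\phi$ shows that $\Gamma_k^\Lambda(\phi^\Lambda)\to\Gamma_k(\phi)$.

The kernel of $\partial_kR_k$ is a finite measure: either $2k$ times the Dirac measure, or a Schwartz function.
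For a continuous kernel $H$, we take the trace to be the integral over the diagonal,
\[
\Tr\{\partial_kR_k\,H\}=\int\dd x\int(\partial_kR_k)(\mathrm dz)\,H(x+z,x).
\]
With the continuum kernels $C_k$, define the running mass
\[
\mu_k=\big[\mu+3\lambda(C_k-C_0)(0)\big]\big[1-3\lambda\n{C_k}_2^2\big]-6\lambda^2\int\big(C_k^{[3]}-C_0^{[3]}\big).
\]

\begin{theorem}[Wetterich's equation without cutoffs]\label{thm:main}
Let $d\in\{2,3\}$ and $\lambda>0$, and let $k_0$ be admissible, for instance as in theorem \ref{thm:adm}.
Then the following hold for every $\phi\in H^2(\R^d)$.
\begin{enumerate}[label=(\roman*)]
\item The function $k\mapsto\Gamma_k(\phi)$ is continuously differentiable on $I$ and satisfies \eqref{eq:FRGE}.
The difference of the two propagators has a bounded H\"older continuous kernel, and the trace converges absolutely.
\item As $k\to\infty$, uniformly on bounded subsets of $H^2$,
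\[
\big\lVert D_\phi\Gamma_k-(1+\mu_k-\Delta)\phi-\lambda\phi^3\big\rVert_\infty\lesssim k^{-\alpha}.
\]
If also $\phi\in L^1$, then
\[
\Gamma_k(\phi)=\int\Big[\frac12|\nabla\phi|^2+\frac{1+\mu_k}2\phi^2+\frac\lambda4\phi^4\Big]+O(k^{-\alpha}).
\]
\item If $k_0=0$, then $\lim_{k\to0}\Gamma_k(\phi)=W_0^c(\phi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) On the lattice, differentiation under the integral gives $\partial_kW_k(J)=-\Theta(k,J)$ with
\[
\Theta(k,J)=\tfrac12(\phi_J,\partial_kR_k\phi_J)+\tfrac12\Tr\{\partial_kR_k(G_J-G_0)\}.
\]
By lemma \ref{lem:G}, the kernels of $G_J^\Lambda-G_0^\Lambda$ are bounded in $C^\alpha$, so their weak convergence is locally uniform.
The majorants in \eqref{eq:dom} converge in $L^1$.
The kernels of $\partial_kR_k^\Lambda$ converge in $L^1$, unless $r\equiv1$, in which case they act as $2k$.
Hence $\Theta^\Lambda\to\Theta$ boundedly on compact subsets of $I$, the limiting trace converges absolutely, and
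\begin{equation}\label{eq:Wflow}
W_{k'}(J)-W_k(J)=-\int_k^{k'}\Theta(\tau,J)\dd\tau .
\end{equation}
In particular $W_k$ is locally Lipschitz in $k$, uniformly for bounded $J$.
Since its higher derivatives are bounded, $\phi_J\in L^2$ and the operator $G_J$ are jointly continuous in $(k,J)$.
The dominated convergence argument just given then shows that $\Theta$ is jointly continuous.

The force $F(J)=J-A_k\phi_J$ is continuous in $k$ with values in $H^{-2}$, and locally bounded in $H^{\gamma/2}$ by \eqref{eq:DF}.
So it is continuous in $L^2$, and $k\mapsto DW_k(J)$ is continuous in $H^2$.
The Lipschitz bound in theorem \ref{thm:diffeo} now makes $k\mapsto J_k(\phi)$ continuous in $L^2$.
By the definition of the conjugate,
\[
(W_k-W_{k'})\big(J_k(\phi)\big)\le W^c_{k'}(\phi)-W_k^c(\phi)\le(W_k-W_{k'})\big(J_{k'}(\phi)\big).
\]
Together with \eqref{eq:Wflow}, this gives $\partial_kW_k^c(\phi)=\Theta(k,J_k(\phi))$, which is \eqref{eq:FRGE}.

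(ii) We work on the lattice with the mean field $\phi^\Lambda$ and omit the superscript.
For large $k$, corollary \ref{cor:B} applies with $t_0=0$.
Thus $\n F_\infty\lesssim k^{3/2+6\alpha}$, so $\psi=\psi_0=\phi+C_kF$ is bounded in $C^{2\alpha}$ uniformly in $k$.
Moreover $F=P_0(\psi)+O(k^{-1/3})$, where all errors are in the supremum norm.
Write $b=b_0=O(k)$.
By \eqref{eq:K}, \eqref{eq:K2} and \eqref{eq:L},
\[
F=\lambda\psi^3+b\psi-b^2C_k\psi-3\lambda b\n{C_k}_2^2\,\psi-6\lambda^2\psi\int\big(C_k^{[3]}-C_0^{[3]}\big)+O(k^{-\alpha}).
\]
In particular $F=b\psi+O(\ln k)$, whence $\psi=\phi+bC_k\psi+O(k^{-2}\ln k)$.
It follows that $\psi=\phi+O(1/k)$ and $b\psi-b^2C_k\psi=b\phi+O(k^{-1}\ln k)$.
Therefore
\[
F=\lambda\phi^3+\mu_k\phi+O(k^{-\alpha}).
\]
As $\Lambda\to\R^d$, the left side converges weakly to $D_\phi\Gamma_k-(1-\Delta)\phi$, and the first two terms on the right converge in $L^2$.
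This is the first claim.
Integration along $\tau\phi$ gives the second.

(iii) For $r\equiv1$ this is contained in (i), so let $r$ be rapidly decreasing and $k\le1$.
We first show that $DW_k(J)\to DW_0(J)$ in $L^2$.
On the lattice, \eqref{eq:HS} with $Q=R_k$ represents $\omega_{0,J}$ as an average of measures $\omega_{k,h}$, where $\n{h-J}_{0,2}\lesssim k$.
The uniform weighted bound in lemma \ref{lem:cov} gives
\[
\n{\langle x\rangle^{-2}[DW_k(J)-DW_0(J)]}_2\lesssim k ,
\]
and this passes to the limit $\Lambda\to\R^d$.
For compactly supported $J$, the same difference is uniformly bounded with the weight $\langle x\rangle^2$.
The Cauchy-Schwarz inequality and density give the assertion.
Hence $W_k\to W_0$ pointwise, and $\liminf_{k\to0}W_k^c\ge W_0^c$.

Next, the functions $W_k^c$ are equicontinuous on $H^1$.
Indeed, \eqref{eq:lower} and lemma \ref{lem:two} bound the symbol of $G_0$ from below by $\frac12m^{-2}-c\,m^{-4}p^2$ for all large $m$.
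Choosing $m^2$ proportional to $1+p^2$ gives $G_0\gtrsim(1-\Delta)^{-1}$, uniformly in $k\le1$.
By symmetry of the measure, $W_k(J)\ge\ln[1+\frac12(J,G_0J)]$.
Convexity then yields $W_k(J)\ge c'(\n J_{H^{-1}}-1)$ with $c'>0$, so $W_k^c\le c'$ on the $H^1$ ball of radius $c'$.
At each $\phi\in C_c^\infty$ we have $W_k^c(\phi)\le(A_k\phi+F,\phi)$, which is uniformly bounded by corollary \ref{cor:B}.
By convexity and density, the nonnegative functions $W_k^c$ are uniformly bounded near every point of $H^1$, and hence equicontinuous.

Now let $J=J_0(\phi)$ and $\phi_k=DW_k(J)$.
Then $\phi_k\to\phi$ in $L^2$ and $W_k^c(\phi_k)=(J,\phi_k)-W_k(J)\to W_0^c(\phi)$.
For a mollifier $\eta$, translation invariance and convexity give $W_k^c(\eta*\phi_k)\le W_k^c(\phi_k)$, while $\eta*\phi_k\to\eta*\phi$ in $H^1$.
Thus $\limsup_{k\to0}W_k^c(\eta*\phi)\le W_0^c(\phi)$.
Shrinking $\eta$ and using equicontinuity completes the proof, since $(\phi,R_k\phi)\to0$.
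\end{proof}

\begin{remark}
For $R_k=k^2$, evaluating the integrals gives
\[
\mu_k=\mu+o(1)+\begin{cases}-\dfrac{3\lambda}{2\pi}\ln k+6\lambda^2\displaystyle\int C_0^{[3]},&d=2,\\[2ex]
-\dfrac{3\lambda}{4\pi}(k-1)+\dfrac{3\lambda^2}{8\pi^2}\ln k+\dfrac{9\lambda^2}{32\pi^2},&d=3.\end{cases}
\]
For every regulator, $(C_0-C_k)(0)$ grows at least like a multiple of $\ln k$ for $d=2$ and of $k$ for $d=3$, so $\mu_k\to-\infty$.
Hence $\Gamma_k(\phi)\to-\infty$ for every nonzero $\phi\in H^2\cap L^1$.
The mass subtraction is therefore necessary, and theorem \ref{thm:main}(ii) shows that no other is needed.
\end{remark}

For the Callan-Symanzik regulator, the theorem covers all $k>0$ even at $\mu=\mu_c$.
Its range cannot be enlarged within this framework beyond the boundary value $\mu+k^2=\mu_c$, because below it the lattice propagators are not uniformly bounded on $L^2$.
We have not treated that ordered phase, nor decaying regulators with an arbitrary prefactor close to the critical point.
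The Litim regulator is covered only in smoothed form, since its kernel decays too slowly for lemma \ref{lem:cov}.
Finally, the limit $\Gamma_k$ is unique, but we do not claim that it is the only solution of \eqref{eq:FRGE} with the boundary condition (ii).

\end{document}
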